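\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{The homology of independence complexes of Kneser graphs on large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The independence complex of the Kneser graph $\KG(n,k)$ consists of the intersecting families of $n$-subsets of $[2n+k]$. For $n\le3$ its rational homology lies in at most two dimensions, and Feng asked which dimensions occur for larger $n$. We show that the complex is always $(3n-6)$-connected and that its top nonzero homology is in dimension $\frac12\binom{2n}{n}-1$. Our main result is that, for large $n$ and $k\ge2n^2$, the homology is nonzero in \emph{every} dimension $d$ with
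\[
n\log^{19}n\le d\le 4^n/n^{17}.
\]
In fact the $d$-fold suspension of any fixed finite complex is a homotopy retract for all these $d$. Thus the connectivity is $n^{1+o(1)}$, torsion of every order occurs, and the complexes are not wedges of spheres. The proof uses random lines in projective planes, a stability theorem of Sz\H{o}nyi and Weiner, and a product construction.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Kneser graph} $\KG(n,k)$ is the disjointness graph on the $n$-subsets of $[2n+k]$. Topological methods have been applied to it since Lov\'asz found its chromatic number \cite{Lovasz}. Its \emph{independence complex} $\Ind(\KG(n,k))$ has one simplex for each intersecting family of $n$-sets, so it assembles all such families into a single space.

This space is also the Vietoris--Rips complex, at scale $2(n-1)$, of the $n$-subsets with the symmetric-difference metric \cite{FW}. It is therefore a close relative of the Vietoris--Rips complexes of hypercubes \cite{AV,Selvaraja}, and in both settings the difficulty is to pass from small scales to large ones.

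Put $N=\frac12\binom{2n}{n}$. Barmak \cite{Barmak} showed that $\Ind(\KG(2,k))$ is a wedge of $2$-spheres. Feng and Wang \cite{FW} found homology of rank at least $\binom{2n+k}{2n}$ in dimension $N-1$ for every $n\ge3$. For $n=3$ they obtained a further class in dimension $6$ from the Fano plane, and they noted that their argument fails for larger planes. Feng \cite{Feng} then computed the rational homology for $n=3$, which lies in dimensions $6$ and $9$. He asked whether those complexes are torsion-free, whether they are wedges of spheres, and which dimensions and ranks occur for $n\ge4$. To our knowledge, $N-1$ was the only dimension known to carry homology when $n\ge4$.

We address the question for general $n$, and the answer is very different from the small cases. By Theorem~\ref{thm:main}, for all $n\ge2$ and $k\ge0$,
\[
\tH_d(\Ind(\KG(n,k)))=0\qquad\text{unless}\qquad 3n-5\le d\le N-1 .
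\]
For large $n$ and $k\ge2n^2$ this range is essentially filled:
\[
\tH_d(\Ind(\KG(n,k)))\ne0\qquad\text{whenever}\qquad n\log^{19}n\le d\le 4^n/n^{17}.
\]
The two ranges differ by a power of $\log n$ at the bottom and by a power of $n$ at the top. Moreover, for any fixed finite complex $P$ and large $n$, the suspension $\Sigma^dP$ is a homotopy retract of $\Ind(\KG(n,k))$ for every $d$ in the second range. So the analogues of Feng's questions on torsion and on wedges of spheres have negative answers for large $n$. As for the ranks, we show that each Betti number is a polynomial in $k$, valid from $k=0$ on.

\subsection*{Strategy of the proof}
The vanishing statements are short. The work lies in constructing the retracts.

\emph{The vanishing range} (Section~\ref{sec:vanishing}). We collapse the star cluster used in \cite{Feng}. The remaining cells are the intersecting families with transversal number $n$, and the quotient splits according to their unions. This ties the connectivity to the Erd\H{o}s--Lov\'asz problem on the smallest such family. The upper bound combines an argument of Lew \cite{Lew} with the skew Bollob\'as inequality.

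\emph{Frames} (Section~\ref{sec:frames}). A frame is an induced matching in the Kneser graph, together with a \emph{core}, whose transversals are completely known. It yields a suspension as a retract, by an extension of the cross-polytope method of \cite{AV,FW}. A suitable core lets us adjust the number of suspensions in steps of one.

\emph{Small frames} (Section~\ref{sec:small}). For every large $n$ we build a frame of nearly linear size with a prescribed core. We start from random lines in a projective plane, an idea due to Erd\H{o}s and Lov\'asz \cite{EL} and Kahn \cite{Kahn1}. We then replace some points by smaller planes and glue points together. This gives the sets the right size and the right disjoint pairs, and it creates no new transversals.

\emph{Products} (Section~\ref{sec:product}). We place frames at the points of a plane of bounded order, with heavier points on one line, as in Kahn's construction \cite{Kahn2}. This gives frames of all orders of magnitude. Section~\ref{sec:main} combines them to reach each individual dimension.

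We have not optimized the exponents $19$ and $17$. What remains open is collected in Section~\ref{sec:questions}.

\section{Notation and preliminaries}

Logarithms are natural unless a base is shown, and implied constants are absolute.

\subsection{Simplicial complexes}
Homology is reduced and integral unless stated otherwise. A space $Z$ is a \emph{homotopy retract} of $X$ if some composite $Z\to X\to Z$ is a homotopy equivalence. In that case $\tH_*(Z)$ is a direct summand of $\tH_*(X)$. This relation is transitive and is preserved by joins. We have $\Ind(G\sqcup G')=\Ind(G)*\Ind(G')$ and $S^i*Z=\Sigma^{i+1}Z$.

We use two results from \cite{Barmak}; the second is also in \cite{NR}. In a flag complex, the union of the closed stars of the vertices of a simplex, called its \emph{star cluster}, is contractible. If $G$ is bipartite with nonempty parts $V,V'$, then
\begin{equation}\label{eq:bip}
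\Ind(G)\simeq\Sigma\Delta,\qquad
\Delta=\{\sigma\subseteq V:\text{some }v\in V'\text{ has no neighbour in }\sigma\}.
\end{equation}
We write $H\times K_2$ for the bipartite double cover of a graph $H$.

\subsection{Families and transversals}
A set \emph{misses} another if they are disjoint. For a family $\cF$, let $\KG(\cF)$ be its disjointness graph. We call $\cF$ \emph{matched} if $\KG(\cF)$ is a perfect matching. The edges are then the \emph{pairs} of $\cF$, and the two sets of a pair are \emph{partners}. For fixed $n\ge2$ let $X_m$ be the complex of intersecting families of $n$-subsets of $[m]$, so that $\Ind(\KG(n,k))=X_{2n+k}$.

Let $\tau(\cF)$ be the least size of a set meeting all members of $\cF$. An intersecting family of $n$-sets has $\tau\le n$. If $\tau=n$, then it has at most $n^n$ members \cite{EL} and at least $3n-4$ members \cite{Siv}; the earlier lower bound of \cite{EL} is $8n/3-3$.

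The \emph{skew Bollob\'as inequality} \cite{Frankl} concerns pairs $(A_i,B_i)$, $1\le i\le r$, of disjoint $n$-sets with $A_i\cap B_{i'}\ne\emptyset$ for $i<i'$. It states that $r\le\binom{2n}{n}$.

\subsection{Projective planes}
For large $x$ there is a prime in $[x-x^{0.525},x]$ \cite{BHP}. Planes of prime order have the following stability property.

\begin{theorem}[Sz\H{o}nyi--Weiner \cite{SW}]\label{thm:SW}
Let $q$ be prime, let $\alpha\ge0$, and let $B$ be a set of at most $\frac32(q+1)-\alpha$ points of $\PG(2,q)$. If $B$ misses exactly $\delta$ lines and $\delta<(\frac23(\alpha+1))^2$, then some line contains at least $q-2\delta/(q+1)$ points of $B$.
\end{theorem}

In any plane of order $h$, a set of at most $h+1$ points which is not a line misses at least $h-1$ lines. To see this, we may assume that it has exactly $h+1$ points. Some line contains exactly $i$ of them, with $2\le i\le h$. Each of the other $h+1-i$ points of that line lies on at least $i-1$ missed lines, and $(h+1-i)(i-1)\ge h-1$.

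\subsection{Probabilistic and matching tools}
We use Chernoff's bounds and the Lov\'asz local lemma \cite{AS}. If $\xi$ is a sum of independent indicators with mean at most $\mu$, then Markov's inequality for $\exp\xi$ gives
\begin{equation}\label{eq:tail}
\Pr(\xi\ge2\mu+x)\le\exp(-x).
\end{equation}
\emph{Haxell's theorem} \cite{Haxell} states that if a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, has its vertices partitioned into parts of size at least $2\Delta$, then some independent set meets every part.

\section{The vanishing range}\label{sec:vanishing}

For $i\ge2n-1$, let $Y_i$ be the quotient of $X_i$ by the subcomplex of those families which have $\tau<n$ or whose union is not $[i]$.

\begin{lemma}[Wedge decomposition]\label{lem:wedge}
For $m\ge2n-1$,
\[
X_{m+1}\simeq\bigvee_{i\ge2n-1}\ \bigvee_{\binom mi}Y_i .
\]
Apart from the base point, each cell of $Y_i$ has dimension $d\ge3n-5$ with $i\le n(d+1)/2$. Also $Y_{2n-1}\cong S^{N-1}$, and $Y_i$ is a point for $i>n^{n+1}$.
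\end{lemma}

\begin{proof}
Let $U$ be the star cluster of the simplex of all $n$-sets containing $m+1$. Then $X_{m+1}=X_m\cup U$, and $X_m\cap U$ is the subcomplex $L_m$ of families with $\tau<n$. Since $U$ is contractible,
\[
X_{m+1}\simeq X_{m+1}/U=X_m/L_m .
\]
The cells of this quotient, other than the base point, are the intersecting families $\sigma$ with $\tau(\sigma)=n$.

Suppose a face $\sigma'$ of $\sigma$ has a smaller union, and choose $x\in A\in\sigma$ outside that union. Then $A\setminus\{x\}$ meets every member of $\sigma'$, so $\sigma'\in L_m$. Thus the cells with a given union $S$ form, with the base point, a subcomplex isomorphic to $Y_{|S|}$. We must have $|S|\ge2n-1$, since otherwise any $n-1$ points of $S$ meet all members. This proves the decomposition.

If $x$ lay in only one member $A$ of $\sigma$, then $A\setminus\{x\}$ would meet all members. So every point of the union lies in at least two members, which gives $i\le n(d+1)/2$. The bounds $3n-4\le|\sigma|\le n^n$ give the other two inequalities. Finally, a family on $[2n-1]$ has $\tau=n$ only if it contains all $N$ of the $n$-subsets.
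\end{proof}

The next proof uses the sequences introduced by Lew \cite{Lew}, which were applied to hypercubes in \cite{Selvaraja}. The halving of the Bollob\'as bound for an intersecting family appears in \cite{ScW,YKXZG}.

\begin{lemma}\label{lem:top}
With any coefficients, $\tH_d(X_m)=0$ for all $d\ge N$.
\end{lemma}

\begin{proof}
For a finite family $\cF$ of $n$-sets, let $r(\cF)$ be the greatest length of a sequence of pairs $(A_i,B_i)$ of disjoint members of $\cF$ in which $A_i$ meets both $A_{i'}$ and $B_{i'}$ whenever $i<i'$. Given such a sequence of length $r$, the sequence
\[
(A_1,B_1),\dots,(A_r,B_r),(B_r,A_r),\dots,(B_1,A_1)
\]
satisfies the skew Bollob\'as condition. Hence $r(\cF)\le N$.

We show by induction on $|\cF|$ that $\Ind(\KG(\cF))$ has no homology in dimensions $d\ge r(\cF)$. This is clear if $\cF$ is intersecting. Otherwise take disjoint $A,B\in\cF$. The deletion of $A$ corresponds to $\cF'=\cF\setminus\{A\}$, and its link corresponds to the family $\cF''$ of members of $\cF'$ meeting $A$. We have $r(\cF')\le r(\cF)$. Also $r(\cF'')\le r(\cF)-1$, because $(A,B)$ can be put in front of any sequence in $\cF''$. The Mayer--Vietoris sequence for the deletion and the star of $A$ completes the induction.
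\end{proof}

\section{Frames and suspensions}\label{sec:frames}

\subsection{Retracts from matched families}

\begin{lemma}\label{lem:retract}
Let $\Phi$ be a matched family of $n$-subsets of $[m]$ with $s\ge1$ pairs, and let $\sigma$ contain one set from each pair. Let $\cF$ be the family of $n$-subsets of $[m]$ outside $\sigma$ which meet all members of $\sigma$. If every member of $\cF$ meets every member of $\Phi$, then $\Sigma^s\Ind(\KG(\cF))$ is a homotopy retract of $X_m$.
\end{lemma}

\begin{proof}
The subcomplex $Z$ induced by $\Phi\cup\cF$ is the join of the sphere $\Ind(\KG(\Phi))\cong S^{s-1}$ with $\Ind(\KG(\cF))$. Let $X'$ consist of the simplices of $X_m$ not containing $\sigma$. Every other simplex lies in $Z$, so $X_m/X'=Z/(Z\cap X')$. Now $Z\cap X'$ is a join in which one factor is a sphere with an open facet removed, so it is contractible. Therefore $Z\to X_m\to X_m/X'$ is a homotopy equivalence.
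\end{proof}

For a graph $G$, let $G^{(g)}$ be obtained by adding a set $Q$ of $g$ new vertices, each adjacent to all other vertices, old and new.

\begin{lemma}\label{lem:switch}
For every nonempty finite complex $P$ there is a graph $G$ such that, for all $g$, each of $\Sigma P,S^1,S^2,\dots,S^{3000}$ is a homotopy retract of $\Ind(G^{(g)}\times K_2)$.
\end{lemma}

\begin{proof}
Realize $P'=P\sqcup S^0\sqcup S^1\sqcup\dots\sqcup S^{2999}$ as a polyhedron in a Euclidean space. It is a retract of its $\varepsilon$-neighbourhood for some $\varepsilon>0$. Triangulate $P'$ with edges shorter than $\varepsilon$, and let $G$ be the complement of the $1$-skeleton.

For $G^{(g)}\times K_2$, the complex $\Delta$ in \eqref{eq:bip} consists of $g$ isolated points and the complex $\Delta'$ generated by the closed neighbourhoods of vertices in that $1$-skeleton. The complex $\Delta'$ contains $P'$, and its linear map to the Euclidean space takes values in the $\varepsilon$-neighbourhood. So $P'$ is a retract of $\Delta$, and hence so are $P,S^0,\dots,S^{2999}$. Now suspend.
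\end{proof}

\begin{lemma}[Adjusting the dimension]\label{lem:adjust}
Let $P,G$ be as in Lemma~\ref{lem:switch}, and let $H=G^{(g)}$ with $g\ge2$. Let $\Phi$ and $\cR$ be matched families of nonempty subsets of $[m]$, with $s$ and $a$ pairs respectively. Let $A_v$, $v\in V(H)$, be distinct nonempty subsets of $[m]\setminus\bigcup\cR$ with disjointness graph $H$. Assume that the members of $\Phi$ and the sets $A_v\cup R$, $R\in\cR$, have size $n$, and that each $A_v\cup R$ meets every member of $\Phi$.

Mark some pairs of $\cR$ by vertices of $Q$, leaving $a'\ge2$ pairs unmarked. Let $\sigma$ consist of one set from each pair of $\Phi$ and of all sets $A_c\cup R$ such that the pair of $R$ has mark $c$. Assume that
\begin{equation}\label{eq:closed}
\text{every $n$-set meeting all members of $\sigma$ lies in $\Phi$ or has the form $A_v\cup R$.}
\end{equation}
Then $\Sigma^dP$ is a homotopy retract of $X_m$ whenever $s+2a\le d\le s+2a+1000a'$.
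\end{lemma}

\begin{proof}
For each pair $\{R,\bar R\}$ with mark $c$, choose $c'\in Q\setminus\{c\}$ and add to $\Phi$ the two pairs $\{A_c\cup R,A_{c'}\cup\bar R\}$ and $\{A_c\cup\bar R,A_{c'}\cup R\}$. The resulting family is matched, it has $s+2(a-a')$ pairs, and $\sigma$ contains one set from each.

If the pair of $R$ has mark $c$, then $A_v\cup R$ meets $A_c\cup\bar R$ only for $v=c$. So, by \eqref{eq:closed}, the family $\cF$ of Lemma~\ref{lem:retract} consists of the sets $A_v\cup R$ with $R$ in an unmarked pair. These meet all members of the enlarged matched family, and $\KG(\cF)$ consists of $a'$ disjoint copies of $H\times K_2$.

Apply Lemma~\ref{lem:retract}. In one join factor take the retract $\Sigma P$, and in the others take spheres $S^{i_1},\dots,S^{i_{a'-1}}$ with dimensions between $1$ and $3000$. We obtain $\Sigma^dP$ with
\[
d=s+2a-1+\sum_l(i_l-1).
\]
The last sum can be any integer from $0$ to $2999(a'-1)$, and $2999(a'-1)>1000a'$.
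\end{proof}

\subsection{Frames}

\begin{definition}\label{def:frame}
A \emph{frame of rank $t$} consists of a matched family $\Phi$ of $t$-sets and a family $\Psi$, the \emph{core}, on a ground set of at most $\frac32t^2$ elements, with the following properties.
\begin{itemize}
\item[(F1)] Every member of $\Psi$ meets every member of $\Phi$.
\item[(F2)] Each member of $\Phi$ has a \emph{type}, consisting of one of $256$ colours and a sign. Partners have the same colour and opposite signs.
\item[(F3)] If a set of at most $t$ elements meets all members of $\Phi$ of some one type, then it contains a member of $\Phi\cup\Psi$.
\end{itemize}
The \emph{size} of the frame is $|\Phi|$. The frame is \emph{pure} if $\Psi=\emptyset$.
\end{definition}

\begin{lemma}\label{lem:full}
For large $t$, the family $\binom{[2t]}{t}$ can be made a pure frame of rank $t$.
\end{lemma}

\begin{proof}
Give each complementary pair a random colour and a random assignment of signs, independently. The $t$-subsets of a $(t+1)$-set $U\subseteq[2t]$ lie in different pairs. So some type is absent from them with probability at most $512(511/512)^{t+1}$. This event shares a pair with at most $2t(t+1)$ other such events. By the local lemma we can arrange that every $U$ contains all types. A set of at most $t$ elements which is not in the family misses some $U$, and (F3) follows.
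\end{proof}

\section{Small frames}\label{sec:small}

\begin{lemma}[Random lines]\label{lem:random}
Let $q$ be prime and $\log^2q\le b\le\sqrt q$. Let $\cS$ contain each line of $\PG(2,q)$ independently with probability $b/q$. With probability tending to $1$ as $q\to\infty$, the following hold.
\begin{itemize}
\item[(a)] Every point lies on between $0.9b$ and $1.1b$ lines of $\cS$.
\item[(b)] If $D$ is a subset of a line and $E$ is a set of at most $q/8$ points off that line, then at most $b|D|/3+10|E|\log q$ lines of $\cS$ meet both $D$ and $E$.
\item[(c)] If a set $B$ of at most $1.1q$ points misses at most $qb/600$ lines of $\cS$, then there is a line $L$ with $|L\setminus B|\le q/100$. Moreover, $B$ misses at least $b|L\setminus B|/2-10|B\setminus L|\log q$ lines of $\cS$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Chernoff's bound. In (b) we may assume that $D$ and $E$ are nonempty. The number of lines in question has mean at most $|D||E|b/q\le b|D|/8$. Apply \eqref{eq:tail} with $x=10(|D|+|E|)\log q$. There are at most $q^{5(|D|+|E|)}$ choices of the line, $D$ and $E$ with given sizes, so a union bound applies. Since $10\log q\le b/12$, this gives (b).

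A fixed set which misses more than $q^2/300$ lines of the plane misses at most $qb/600$ lines of $\cS$ with probability at most $\exp(-qb/2400)$. There are at most $q^{3q}$ sets of at most $1.1q$ points. So we may assume that every $B$ as in (c) misses at most $q^2/300$ lines of the plane. Theorem~\ref{thm:SW} with $\alpha=0.4q$ then provides $L$.

Put $D=L\setminus B$ and $E=B\setminus L$, so that $|E|\le0.11q$. By (a), at least $(0.9b-1)|D|$ lines of $\cS$ other than $L$ meet $D$. Each of them is missed by $B$ unless it meets $E$. Now (b) gives the last assertion.
\end{proof}

\begin{proposition}[Small frames]\label{prop:small}
Let $n$ be sufficiently large and $J=\lceil\log^3n\rceil$. Let $H$ be a graph with at most $J$ vertices, possibly none, and let $0\le j\le J$. There is a frame of rank $n$ and size $O(n\log^{18}n)$ whose core consists of $(n-j)$-sets and has disjointness graph $H$.
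\end{proposition}

\begin{proof}
Steps 1--5 construct the frame, and Steps 6--8 verify (F3).

\emph{Step 1. Two planes and a set of special points.}
Choose primes $q,w$ with $n^{0.6}\le n-q\le2n^{0.6}$ and $J^4\le w\le2J^4$. Put
\[
b'=J^2,\qquad b=2b'w,\qquad z=\frac{n-q}{w-4J},\qquad\kappa=20\log n .
\]
Then $n^{0.59}\le z\le n^{0.6}$ and $\kappa=o(J)$.

In $\Pi'=\PG(2,w)$ fix a point $o$ and a set $\cG$ of lines satisfying Lemma~\ref{lem:random} with parameters $w,b'$. Let $\cG^-$ consist of the lines of $\cG$ avoiding $o$. By part (a) of that lemma, $b'w/2\le|\cG^-|\le1.2b'w$.

In $\Pi=\PG(2,q)$ fix \emph{core lines} $L_v$, $v\in V(H)$, no three of them concurrent; for example, take tangents to a conic. We choose a set $Z$ of \emph{special} points and call the other points \emph{ordinary}. The point $L_v\cap L_{v'}$ is special exactly when $vv'$ is an edge of $H$. Every other point is made special independently with probability $z/q$. By Chernoff's bound we may fix $Z$ so that $z_L=|L\cap Z|$ satisfies $|z_L-z|\le z^{2/3}$ for every line $L$. Fix a cyclic order on each set $L\cap Z$.

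\emph{Step 2. Random lines.}
We choose disjoint sets of lines $\cS_\theta$, one for each of the $512$ types $\theta$, and a further set $\cS_*$. Independently, each line of $\Pi$ goes to any given $\cS_\theta$ with probability $b/q$, to $\cS_*$ with probability $10^4b/q$, and otherwise to none. Let $\cS=\bigcup_\theta\cS_\theta$, and let $\cA$ consist of $\cS$, $\cS_*$ and the core lines. Call two distinct lines of $\Pi$ \emph{linked} if a third line, belonging to $\cA$, meets them in two of its special points which are consecutive in its cyclic order.

With probability tending to $1$ the following hold, and we fix such an outcome.
\begin{itemize}
\item[(i)] Each $\cS_\theta$ satisfies Lemma~\ref{lem:random}. Each point lies on between $9000b$ and $11000b$ lines of $\cS_*$. No core line is in $\cS\cup\cS_*$.
\item[(ii)] For every line $L$ and point $y\notin L$, at most $\kappa$ lines of $\cA$ join $y$ to $L\cap Z$.
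\item[(iii)] For every line $L$ and point $y\in L$, at most $\kappa$ lines of $\cA$ through $y$ are linked to $L$.
\end{itemize}
Property (i) follows from Lemma~\ref{lem:random}, Chernoff's bound and $Jb/q=o(1)$. In (ii) the number of random lines concerned has mean $O(zb/q)=o(1)$.

For (iii), first reveal the status of all lines not through $y$. A third line which links $L$ to a line through $y$ must avoid $y$ and meet $L\cap Z$. Unless (i) fails, $O(zb)$ revealed lines of $\cA$ do so, and each links $L$ to at most two lines through $y$. So the number of random lines concerned has conditional mean $O(zb^2/q)=o(1)$. In both cases at most two core lines pass through $y$. Now apply \eqref{eq:tail} with $x=10\log n$ and sum over the fewer than $n^5$ choices of $L$ and $y$.

\emph{Step 3. Partners.}
An \emph{option} for $L\in\cS$ is a pair $(x,L')$, where $x\in L\cap Z$ is on no core line and $L'\in\cS_*$ passes through $x$ and is not linked to $L$. By (i) and (iii), each $L$ has at least $8000zb$ options. Options for different lines \emph{conflict} if they have the same $x$ or the same $L'$. An option conflicts with $O(b^2)$ options through its point and with at most $600zb$ through its line, hence with at most $700zb$ in all.

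By Haxell's theorem we can choose one option $(x,L')$ for each $L\in\cS$ without conflicts. Call $L$ and $L'$ \emph{partners}. A line of $\cS_\theta$ has type $\theta$, and its partner gets the same colour and the opposite sign. The lines of $\cS$, their partners and the core lines are the \emph{used} lines.

\emph{Step 4. Replacing the special points.}
A used line through $x\in Z$ is \emph{exceptional at $x$} if it is a core line or meets its partner at $x$. At most two lines are exceptional at $x$. If there are two, they are partners or they are core lines of adjacent vertices.

Give each used line $L$ through $x$ a \emph{label} $\lambda_x(L)$, which is a line of $\Pi'$. The exceptional lines get distinct labels through $o$, and the others get labels in $\cG^-$. We require that, for every $\theta$, each member of $\cG^-$ labels some line of $\cS_\theta$, and that each label is used $O(1)$ times. This is possible because $0.9b-2\ge|\cG^-|$ and only $O(b)=O(|\cG^-|)$ used lines pass through $x$.

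Replace $x$ by the \emph{pieces} $(x,u)$, $u\in\Pi'\setminus\{o\}$, which are said to lie \emph{over} $x$. An ordinary point lies over itself. For a used line $L$ put
\[
\widetilde L=(L\setminus Z)\cup\{(x,u):x\in L\cap Z,\ u\in\lambda_x(L)\setminus\{o\}\}.
\]
Two such sets are disjoint exactly when the lines are partners or core lines of adjacent vertices. Each piece lies in $O(b')$ of these sets. Also
\[
|\widetilde L|=q+wz+O(z)=n+4Jz+O(z).
\]
We can therefore choose integers $f_x(L)\in[3J,5J]$, for $x\in L\cap Z$, such that $|\widetilde L|-\sum_xf_x(L)$ equals $n-j$ for core lines and $n$ for the other used lines.

\emph{Step 5. Gluing.}
Fix $x\in Z$. For each used line $L$ through $x$, at least $w-2$ pieces of $\widetilde L$ over $x$ lie in no $\widetilde L_v$ with $L_v\ne L$. Each piece lies in $O(b')$ sets, and $w/b'\ge J^2$. By Hall's theorem we can allot to each such $L$ a set of $10J$ of these pieces, with no piece allotted twice.

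For every used $L$ and $x\in L\cap Z$, call $f_x(L)$ of the pieces allotted to $L$ over $x$ its \emph{tails} at $x$. Glue them one-to-one to pieces which are allotted to $L$ over the next special point of $L$ and are not tails. Each piece is glued to at most one other. Let $\widehat L$ be the image of $\widetilde L$ in the quotient.

Two glued pieces lie over distinct points and are allotted to the line joining those points. So the only identifications within $\widetilde L$ are those made for $L$. Hence $|\widehat L|$ is $n-j$ for core lines and $n$ for the others.

Disjoint sets remain disjoint. For core lines this holds because a glued piece in $\widetilde L_v$ is allotted to $L_v$. Suppose that, for partners $L$ and $L'$, a piece of $\widetilde L$ is glued to a piece of $\widetilde L'$. Both pieces lie in $\widetilde L''$, where $L''$ is the line to which they are allotted. As $\widetilde L\cap\widetilde L'=\emptyset$, this is a third line. Then $L$ and $L'$ are linked, contrary to Step 3.

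Let $\Psi$ consist of the sets $\widehat L_v$, and let $\Phi$ consist of the other sets $\widehat L$. Then $\Phi$ is matched, $\KG(\Psi)\cong H$, and (F1) and (F2) hold. We have $|\Phi|=O(qb)=O(nJ^6)$. The ground set has at most $q^2+O(qzw^2)\le\frac32n^2$ elements.

\emph{Step 6. A transversal is close to a line.}
Let $C$ be a set of at most $n$ elements meeting $\widehat L'$ for every $L'\in\cS_\theta$. We may assume that $C$ lies in the ground set. Let $\widetilde C$ be its full preimage under the gluing, and let $B$ be the set of ordinary points in $\widetilde C$. There are at most $2n$ pieces in $\widetilde C$, so $B$ misses only $O(nb')=o(qb)$ lines of $\cS_\theta$. By Lemma~\ref{lem:random}(c) there is a line $L$ with $|L\setminus B|\le q/100$.

Let $e$ be the number of elements of $C$ having no preimage over a point of $L$. Let $E\subseteq\Pi\setminus L$ be the set of points over which their preimages lie. Then $|E|\le2e\le2(n-0.99q)\le q/8$.

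For $y\in L$, let $\nu_y$ count the lines $L'\in\cS_\theta\setminus\{L\}$ through $y$ such that $L'$ is not linked to $L$ and $\widetilde L'\cap\widetilde C$ has no element over $y$. We claim that every counted line meets $E$. Indeed, $\widetilde L'\cap\widetilde C$ has an element over some $y'\notin L$. If $y'\notin E$, that element is glued to a piece over some $x\in L$, and both are allotted to the line $L''=xy'$. If $L''=L'$, then $x=y$ and the second piece lies in $\widetilde L'\cap\widetilde C$. If $L''\ne L'$, then $L'$ is linked to $L$. Both are excluded, which proves the claim.

Let $D$ be the set of ordinary points of $L$ outside $B$. For $y\in D$ we have $\nu_y\ge0.9b-1-\kappa\ge0.8b$ by (i) and (iii). So Lemma~\ref{lem:random}(b) and property (ii) give, respectively,
\begin{equation}\label{eq:deficit}
|D|\le\frac{50e\log q}{b}\le\frac e4,\qquad\sum_{x\in L\cap Z}\nu_x\le2\kappa e .
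\end{equation}

For $x\in L\cap Z$ let $B_x=\{u:(x,u)\in\widetilde C\}$. Let $T_x\subseteq\Pi'$ correspond to the tails of $L$ at $x$, with $T_x=\emptyset$ if $L$ is not used, and put $f_x=|T_x|$. If two pieces over $L$ are glued, then one of them is a tail of $L$. Therefore
\[
n\ge|C|\ge e+(q+1-z_L-|D|)+\sum_x|B_x\setminus T_x| .
\]
Put $\gamma_x=|B_x\setminus T_x|+\nu_x/(8\kappa)$. Using \eqref{eq:deficit} we obtain
\begin{equation}\label{eq:budget}
n\ge q+1-z_L+\sum_{x\in L\cap Z}\gamma_x+\frac e2 .
\end{equation}

\emph{Step 7. The cost of a special point.}
Let $B'_x=B_x\cup T_x\cup\{o\}$, so that $|B_x\setminus T_x|=|B'_x|-1-f_x$. We claim that $\gamma_x\ge w-1-f_x$ always, and that
\begin{equation}\label{eq:penalty}
\gamma_x>w+1-f_x+J\qquad\text{if $L$ is used and }\lambda_x(L)\not\subseteq B'_x .
\end{equation}
Each line of $\cG$ missed by $B'_x$ lies in $\cG^-$, so it labels a line of $\cS_\theta$ through $x$. By (iii), $B'_x$ therefore misses at most $\nu_x+\kappa+1$ lines of $\cG$.

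If $|B'_x|>1.1w$, then $\gamma_x\ge1.1w-1-f_x$. If $B'_x$ misses more than $wb'/600$ lines of $\cG$, then $\gamma_x\ge2w$. In either case both claims hold.

Otherwise Lemma~\ref{lem:random}(c) gives a line $\lambda$ of $\Pi'$ such that, with $\delta=|\lambda\setminus B'_x|$ and $\eta=|B'_x\setminus\lambda|$,
\[
\nu_x+\kappa+1\ge b'\delta/2-10\eta\log w .
\]
Here $|B_x\setminus T_x|=w-f_x-\delta+\eta$. Since $b'=J^2$, $\kappa=o(J)$ and $\log w=o(\kappa)$, it follows that
\[
\gamma_x\ge w-1-f_x+2J\delta+\eta/2 .
\]
This proves the first claim, and it proves \eqref{eq:penalty} when $\delta\ge1$. If $\delta=0$ in the situation of \eqref{eq:penalty}, then $\lambda\ne\lambda_x(L)$. So $\lambda$ contains at most one point of $T_x$, whence $\eta\ge3J-1$. Again \eqref{eq:penalty} follows.

\emph{Step 8. The transversal contains the line.}
If $L$ were not used, then \eqref{eq:budget} and Step 7 would give
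\[
n\ge q+z_L(w-2)>q+z(w-4J)=n .
\]
So $L$ is used. Put $\bar\gamma_x=|\lambda_x(L)\setminus\{o\}|-f_x$. Then
\[
q+1-z_L+\sum_x\bar\gamma_x=|\widehat L|\ge n-J,
\]
and \eqref{eq:budget} yields $\sum_x(\gamma_x-\bar\gamma_x)+e/2\le J$.

A term $\gamma_x-\bar\gamma_x$ is nonnegative if $\lambda_x(L)\subseteq B'_x$, and otherwise it exceeds $J$ by \eqref{eq:penalty}. Hence $\lambda_x(L)\subseteq B'_x$ for all $x$, and $e\le2J$. By \eqref{eq:deficit}, $|D|<1$. Thus $\widetilde C$ contains every element of $\widetilde L$ which is not a tail. Each tail is glued to such an element, so $C\supseteq\widehat L$. This is (F3).
\end{proof}

Taking for $H$ the graph with no vertices, we get a pure frame of every large rank $t$ with size at most $t^2$. We call it a \emph{small pure frame}.

\section{Products of frames}\label{sec:product}

Let $h\in\{8,32\}$, and write a large integer $n$ as $n=(h+1)t+\rho$ with $1\le\rho\le h+1$. In $\PG(2,h)$ fix three distinct lines $\ell_\infty,\ell_0,\ell_1$, and call the other lines \emph{main}. Give a point $p$ the weight $t_p=t+\rho$ if $p\in\ell_\infty$, and $t_p=t$ otherwise. Then $\ell_\infty$ has weight greater than $n$, and every other line has weight $n$.

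At each point $p$ place a frame $(\Phi_p,\Psi_p)$ of rank $t_p$ whose core consists of $t_p$-sets. Use disjoint ground sets for different points. By (F3) each type has at least $t_p$ members, so $|\Phi_p|\ge512t_p$.

We partition the pairs of $\Phi_p$ into families $\Phi_{p,\ell}$, indexed by the lines $\ell\ne\ell_\infty$ through $p$, and we give each pair a \emph{bit}. Set aside a largest colour class, which has at least $|\Phi_p|/512$ pairs.
\begin{itemize}
\item Each main line through $p$ receives two of the other $255$ colour classes in full, one with bit $0$ and one with bit $1$.
\item Each of $\ell_0,\ell_1$ which passes through $p$ receives a prescribed number of pairs from the class set aside, with both bits occurring. These numbers are at least $2$ and have sum at most $|\Phi_p|/512$. They equal $2$ unless we specify otherwise.
\item All remaining pairs go to one main line through $p$, with bit $0$.
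\end{itemize}

The \emph{product} $\Phi$ consists of the $n$-sets
\[
\bigcup_{p\in\ell}A_p,\qquad\ell\ne\ell_\infty,\quad A_p\in\Phi_{p,\ell}.
\]
The sign of such a set is the product of the signs of the $A_p$. If their bits are $\beta_0,\dots,\beta_h$, in a fixed order of the points of $\ell$, its colour is $(\beta_1+\beta_0,\dots,\beta_8+\beta_0)\in(\Z/2)^8$.

\begin{lemma}[Product]\label{lem:product}
The family $\Phi$ is matched and satisfies \textup{(F2)}, and the ground sets have at most $\frac32n^2$ elements in total. If a set $C$ of at most $n$ elements meets all members of $\Phi$ of one type, then
\[
C=\bigcup_{p\in\ell}A_p\qquad\text{for some $\ell\ne\ell_\infty$ and }A_p\in\Phi_{p,\ell}\cup\Psi_p .
\]
In particular, a product of pure frames is a pure frame of rank $n$.
\end{lemma}

\begin{proof}
Sets over different lines meet in the ground set of the common point. Two sets over the same line are disjoint exactly when all their constituents are partners. Since $h+1$ is odd, they then have the same colour and opposite signs. The total ground set has at most $\frac32(h^2+h+1)(t+h+1)^2\le\frac32n^2$ elements.

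Let $C_p$ be the part of $C$ in the ground set at $p$. Call $p$ \emph{free on $\ell$} if $C_p$ misses members of $\Phi_{p,\ell}$ with all four combinations of bit and sign. Suppose that $C_p$ misses a member of $\Phi_{p,\ell}$ and that all other points of $\ell$ are free on $\ell$. Then $C$ misses members of $\Phi$ of every type, because fixing one constituent restricts neither the colour nor the sign. So this never happens.

Call $p$ \emph{heavy} if $|C_p|>t_p$ or $C_p\in\Phi_p\cup\Psi_p$. By (F3), any other point is free on every main line through it. Hence the heavy points meet all main lines. There are at most $h+1$ heavy points, as $(h+2)t>n$, and they miss at most $3<h-1$ lines. So they form a line $\ell$.

Comparing weights shows that $\ell\ne\ell_\infty$, that $C=\bigcup_{p\in\ell}C_p$, and that $C_p\in\Phi_p\cup\Psi_p$ for each $p\in\ell$. Suppose that $C_p\in\Phi_{p,\ell'}$ with $\ell'\ne\ell$. Then $C_p$ misses its partner, and the other points of $\ell'$ are free on $\ell'$ because $C$ has no elements there. We have seen that this is impossible.
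\end{proof}

\begin{lemma}[Frames of all orders of magnitude]\label{lem:scales}
Let $t$ be sufficiently large and $\exp(\log^{2.5}t)\le M\le\binom{2t}{t}$. There is a pure frame of rank $t$ whose size is between $M$ and $M^{10}$.
\end{lemma}

\begin{proof}
Put $t_0=t$ and $t_{i+1}=\lceil t_i/9\rceil-1$. Let $i$ be the last index with $\binom{2t_i}{t_i}\ge M$. Then $t_i\ge\frac12\log_2M$ is large and $i\le\log t$. Also $4^{t_{i+1}}\le(2t+1)M$, so the frame of rank $t_i$ in Lemma~\ref{lem:full} has size between $M$ and $(4(2t+1)M)^9$.

Given a pure frame of rank $t_l$ with $1\le l\le i$, form a product with $h=8$. Place the given frame at a point off $\ell_\infty$ and small pure frames elsewhere. The result is a pure frame of rank $t_{l-1}$. Its size is no smaller, since each given set is part of a product set, and it is at most $t^{19}$ times larger. After $i$ steps we have a frame of rank $t$ with size between $M$ and $M^9t^{O(\log t)}\le M^{10}$.
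\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $N=\frac12\binom{2n}{n}$ and $X=\Ind(\KG(n,k))$.
\begin{itemize}
\item[(a)] For all $n\ge2$ and $k\ge0$, the complex $X$ is $(3n-6)$-connected, $\tH_d(X)=0$ for $d\ge N$, and $\tH_{N-1}(X)$ is free and nonzero. Over any field,
\[
\dim\tH_d(X)=\sum_{2n-1\le i\le n(d+1)/2}\binom{2n+k-1}{i}\dim\tH_d(Y_i).
\]
\item[(b)] For every nonempty finite complex $P$ there is $n_0$ such that, if
\[
n\ge n_0,\qquad k\ge2n^2,\qquad n\log^{19}n\le d\le4^n/n^{17},
\]
then $\Sigma^dP$ is a homotopy retract of $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Lemmas~\ref{lem:wedge} and~\ref{lem:top}. The group $\tH_{N-1}(X)$ is free by the universal coefficient theorem, since $\tH_N(X)$ vanishes with all coefficients.

For (b), take $G$ from Lemma~\ref{lem:switch}. We apply Lemma~\ref{lem:adjust} in two ways, with $\sigma$ containing the positive members of $\Phi$. Both constructions use at most $2n^2$ elements, so they fit in $[2n+k]$.

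\emph{Case 1. $d\le\exp(33\log^{2.5}n)$.}
Let $j$ be the largest integer with $\binom{2j}{j}\le d/2$. Then $j\to\infty$ and $j=O(\log^{2.5}n)$. Put $g=2j+2$ and $H=G^{(g)}$. Proposition~\ref{prop:small} gives a frame of rank $n$ with $s\le d/2$ pairs, whose core consists of $(n-j)$-sets $A_v$ with disjointness graph $H$. Let $W$ be a set of $2j$ new elements and $\cR=\binom Wj$. Thus $a=\frac12\binom{2j}{j}$ and $4a\le d<16a$.

Independently, leave each pair of $\cR$ unmarked with probability $1/10$, and otherwise give it a uniformly random mark in $Q$. With probability tending to $1$ we have $a'\ge a/20$, and also:
\begin{itemize}
\item every $(j+1)$-subset of $W$ contains $j$-sets with at least $3$ different marks;
\item every $(j+2)$-subset of $W$ contains $j$-sets with at least $j+2$ different marks.
\end{itemize}
Indeed, the two failure probabilities are at most $4^jg^2(0.1+2/g)^{j+1}$ and $4^j2^g(0.55)^{\binom{j+2}{2}}$. Fix such a marking.

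To check \eqref{eq:closed}, let $C\notin\Phi$ be an $n$-set meeting all members of $\sigma$. By (F3) it contains some $A_v$. Let $i=j-|C\cap W|$ be the number of its elements outside $A_v\cup W$, and suppose that $i\ge1$. Then $W\setminus C$ has $j+i$ elements, so it contains $j$-sets with at least $i+2$ different marks. The sets $A_c$, $c\in Q$, are pairwise disjoint and $A_v$ meets at most one of them, so $C$ meets at most $i+1$ of them. Hence $C$ misses some $A_c\cup R\in\sigma$, a contradiction. So $i=0$ and \eqref{eq:closed} holds.

Since $s+2a\le d<16a\le1000a'$, Lemma~\ref{lem:adjust} applies.

\emph{Case 2. $d>\exp(33\log^{2.5}n)$.}
We use the product with $h=32$. Put
\[
r=\lceil d^{1/33}\rceil,\qquad a=\tfrac12(2r)^{32},\qquad r'=\Bigl\lfloor\frac{d-7a}{2a}\Bigr\rfloor .
\]
Then $2\le r'\le r$, because $d/a\to\infty$ and $d\le r^{33}$. Also $r\ge\exp(\log^{2.5}n)$. Since $t\ge n/33-1$ and $d\le4^n/n^{17}$,
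\[
1024r\le2048\cdot4^{n/33}n^{-17/33}\le\frac{4^{n/33}}{8\sqrt n}\le\binom{2t}{t}.
\]

Fix $p_0\in\ell_0\setminus\ell_1$ and $p_1\in\ell_1\setminus\ell_0$. At $p_1$ place a frame from Proposition~\ref{prop:small} with $j=0$ and $H=G^{(2)}$, and denote its core sets by $A_v$. At each other point of $\ell_0\cup\ell_1$ place a pure frame from Lemma~\ref{lem:scales} with $M=1024r$. At all remaining points place small pure frames. Give $\ell_0$ exactly $r'$ pairs at $p_0$ and $r$ pairs at each of its other points. Give $\ell_1$ two pairs at $p_1$ and $r$ pairs at each of its other points. These numbers are admissible because $M/512=2r$.

The product $\Phi$ has $2ar'$ pairs over $\ell_0$ and $4a$ pairs over $\ell_1$. A main line contains at most two points of $\ell_0\cup\ell_1$, and there are fewer than $1057$ main lines. So the number $s_0$ of pairs over main lines satisfies
\[
s_0\le1057\,(1024r)^{20}n^{66}\le a .
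\]
Thus $s=2ar'+4a+s_0$.

Let $\cR$ consist of the unions $\bigcup_{p\in\ell_1\setminus\{p_1\}}R_p$ with $R_p\in\Phi_{p,\ell_1}$. It is matched and has $a$ pairs. Each $A_v\cup R$ has size $n$ and meets every member of $\Phi$. For members over a line through $p_1$ this follows from (F1), and for the others they meet at the point of their line on $\ell_1$. Mark two pairs of $\cR$, one by each of the two vertices $c,c'$ of $Q$, so that $a'=a-2$.

To check \eqref{eq:closed}, let $C\notin\Phi$ be an $n$-set meeting all members of $\sigma$. By Lemma~\ref{lem:product}, $C$ lies over a line $\ell$ through $p_1$, and its constituent at $p_1$ is some $A_v$. If $\ell\ne\ell_1$, then $C$ misses every member of $\cR$, so $A_v$ meets both $A_c$ and $A_{c'}$. This would force $v=c$ and $v=c'$. Hence $\ell=\ell_1$ and $C=A_v\cup R$ with $R\in\cR$.

Finally,
\[
s+2a\le2ar'+7a\le d<2ar'+9a\le s+2a+1000a',
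\]
so Lemma~\ref{lem:adjust} applies again.
\end{proof}

The formula in (a) is a polynomial in $k$. For $n=3$, the Betti numbers of \cite{Feng} take this form as $\beta_6=29\binom{k+5}{6}+30\binom{k+5}{7}$ and $\beta_9=\binom{k+5}{5}+\binom{k+5}{6}$.

\begin{corollary}\label{cor:main}
Let $n$ be sufficiently large and $k\ge2n^2$.
\begin{itemize}
\item[(a)] The homology of $\Ind(\KG(n,k))$, over $\Z$ or any field, is nonzero in every dimension $d$ with $n\log^{19}n\le d\le4^n/n^{17}$. The first dimension with nonzero homology is $n^{1+o(1)}$.
\item[(b)] If $\Gamma$ is a finite abelian group and $n$ is large in terms of $\Gamma$, then $\Gamma$ is a direct summand of $\tH_{d+1}(\Ind(\KG(n,k)))$ for all these $d$.
\item[(c)] The complex $\Ind(\KG(n,k))$ is not homotopy equivalent to a wedge of spheres.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), take $P=S^0$ in Theorem~\ref{thm:main}(b) and use Theorem~\ref{thm:main}(a). For (b), take a finite complex $P$ with $\tH_1(P)=\Gamma$. Part (c) follows from (b) with $\Gamma=\Z/2$.
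\end{proof}

\section{Open questions}\label{sec:questions}

Theorem~\ref{thm:main} leaves a gap at each end of the range, and part (b) says nothing about small $n$ or small $k$.

\begin{question}[Connectivity]
For large $k$, does $\Ind(\KG(n,k))$ have nonzero homology in some dimension $O(n)$?
\end{question}

By Lemma~\ref{lem:wedge}, a positive answer would imply Kahn's theorem \cite{Kahn2} that there are intersecting families of $O(n)$ sets of size $n$ with $\tau=n$.

\begin{question}[The top of the range]
Is the rank of $\tH_{N-1}(\Ind(\KG(n,k)))$ equal to $\binom{2n+k}{2n}$ for all $n\ge3$? Which dimensions between $4^n/n^{17}$ and $N-2$ carry homology?
\end{question}

The lower bound for this rank is proved in \cite{FW}, and equality for $n=3$ is proved in \cite{Feng}.

\begin{question}[Small parameters]
What is the least $n$ for which some $\Ind(\KG(n,k))$ has torsion? Which dimensions carry homology when $k$ is fixed and $n$ grows?
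\end{question}

\begin{thebibliography}{99}

\bibitem{AV} H. Adams and \v{Z}. Virk, \emph{Lower bounds on the homology of Vietoris--Rips complexes of hypercube graphs}, arXiv:2309.06222.

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, fourth edition, Wiley, 2016.

\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. 83 (2001), 532--562.

\bibitem{Barmak} J. A. Barmak, \emph{Star clusters in independence complexes of graphs}, Adv. Math. 241 (2013), 33--57.

\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in: Infinite and Finite Sets, North-Holland, 1975, 609--627.

\bibitem{Feng} Z. Feng, \emph{The rational homology of independence complexes of Kneser graphs on triples}, arXiv:2610.17394.

\bibitem{FW} Z. Feng and G. Wang, \emph{Exploring homological properties of independent complexes of Kneser graphs}, arXiv:2404.10566.

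\bibitem{Frankl} P. Frankl, \emph{An extremal problem for two families of sets}, European J. Combin. 3 (1982), 125--127.

\bibitem{Haxell} P. E. Haxell, \emph{A note on vertex list colouring}, Combin. Probab. Comput. 10 (2001), 345--347.

\bibitem{Kahn1} J. Kahn, \emph{On a problem of Erd\H{o}s and Lov\'asz: random lines in a projective plane}, Combinatorica 12 (1992), 417--423.

\bibitem{Kahn2} J. Kahn, \emph{On a problem of Erd\H{o}s and Lov\'asz. II: $n(r)=O(r)$}, J. Amer. Math. Soc. 7 (1994), 125--143.

\bibitem{Lew} A. Lew, \emph{Collapsibility of simplicial complexes of hypergraphs}, Electron. J. Combin. 26 (2019), Paper 4.10.

\bibitem{Lovasz} L. Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A 25 (1978), 319--324.

\bibitem{NR} U. Nagel and V. Reiner, \emph{Betti numbers of monomial ideals and shifted skew shapes}, Electron. J. Combin. 16 (2009), no. 2, Paper R3.

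\bibitem{ScW} A. Scott and E. Wilmer, \emph{Combinatorics in the exterior algebra and the Bollob\'as Two Families Theorem}, arXiv:1907.06019.

\bibitem{Selvaraja} S. Selvaraja, \emph{Collapsibility of Vietoris--Rips complexes of hypercube graphs in codimension two}, arXiv:2611.20820.

\bibitem{Siv} V. Sivashankar, \emph{An improved lower bound for the Erd\H{o}s--Lov\'asz cover number problem}, arXiv:2606.24878.

\bibitem{SW} T. Sz\H{o}nyi and Zs. Weiner, \emph{A stability theorem for lines in Galois planes of prime order}, Des. Codes Cryptogr. 62 (2012), 103--108.

\bibitem{YKXZG} W. Yu, X. Kong, Y. Xi, X. Zhang and G. Ge, \emph{Bollob\'as-type theorems for hemi-bundled two families}, arXiv:1911.07011.

\end{thebibliography}

\end{document}
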